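\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ch}{\mathfrak{h}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\Hf}{H_{\mathrm f}}
\newcommand{\jx}{\langle\xi\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Dom}{\operatorname{Dom}}

\begin{document}
\title{An elementary removal of the UV cutoff for the Nelson model with variable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

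\begin{abstract}
We give a short proof of the theorem of G\'erard, Hiroshima, Panati and Suzuki on the ultraviolet renormalization of the Nelson model with variable coefficients. It uses no pseudodifferential calculus, treats massive and massless bosons together, and yields norm resolvent convergence. We also show that a condition on the external potential, used tacitly in the original proof, cannot be omitted.
\end{abstract}

\section{The model with variable coefficients}

\subsection{Introduction}
In Nelson's model \cite{Ne} a nonrelativistic particle interacts linearly with a scalar bose field. G\'erard, Hiroshima, Panati and Suzuki \cite{GHPS} replaced the Laplacians of the particle and of the field by elliptic operators with variable coefficients, as is natural on a static space-time. They found an explicit potential $E^\kappa(X)$ such that, if $H^\kappa$ is the Hamiltonian with ultraviolet (UV) cutoff $\kappa$, then $H^\kappa-E^\kappa(X)$ has a bounded below strong resolvent limit \cite[Theorem 2.7]{GHPS}. Their proof rests on the Weyl--H\"ormander calculus and on Bony's functional calculus \cite{Bo}. These are applied to the boson energy $\omega$ and to a two-body operator, which has to be inverted. Kruse \cite{Kr} revisited this proof and gave a second construction, by interior boundary conditions, again with pseudodifferential calculus.

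Here we prove the theorem, with the same counterterm and in norm resolvent sense, by elementary means. We keep Nelson's dressing method and make two changes. First, the dressing is built from the Green function of the particle's kinetic energy with frozen coefficients, which is an explicit Fourier integral. Second, we write the interaction as a divergence and complete a square before dressing. The whole divergent self-energy then appears as a single term, which the resolvent identity compares with $E^\kappa(X)$. Hardy's inequality takes care of the infrared region, so no infrared cutoff is needed.

The dressing transformation is due to Gross \cite{Gr}, and its combination with quadratic forms to Nelson \cite{Ne}. Writing the interaction as a commutator with the momentum is an idea of Lieb and Yamazaki \cite{LY}. Freezing coefficients is classical in elliptic theory. The last step, which undoes the dressing in norm, is known for constant coefficients; see Griesemer and W\"unsch \cite{GW}.

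One hypothesis needs comment. In \cite{GHPS} the electron Hamiltonian is only required to be essentially selfadjoint and bounded below. The proof of \cite[Proposition 2.8]{GHPS} needs in addition that it controls the kinetic energy. We state this as hypothesis (W). If it is dropped the theorem is false, even for constant coefficients and a smooth potential. We show this in Appendix \ref{appB}, which is not part of the proof.

\subsection{Notation}
The variables $x$ and $X$ in $\rr^3$ refer to the bosons and to the electron, $D=-\ii\nabla$, and $\jx=(1+|\xi|^2)^{1/2}$. We use the convention $\hat f(\xi)=\int\e^{-\ii x\cdot\xi}f(x)\dd x$. The Schwartz space is $\cS$, and $C^k_{\rm b}$ is the space of $C^k$ functions whose derivatives of order $\le k$ are bounded. Scalar products are antilinear on the left. Constants $C$ do not depend on $X$, nor on the parameters $\kappa,\mu\geq1$ introduced below.

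Let $\ch=L^2(\rr^3,\dd x)$, and let $\Gamma$ be the bosonic Fock space over $\ch$, with vacuum $\Omega$. For $f\in\ch$ we put
\[
\Phi(f)=a^*(f)+a(f),\qquad \epsilon(f)=\sum_{n\ge0}\frac{1}{n!}a^*(f)^n\Omega .
\]
Thus $\Phi(f)$ is $\sqrt2$ times the Segal field, and $\epsilon(f)$ is an exponential vector.

\subsection{Field Hamiltonian}
Consider, on the Sobolev space $H^2(\rr^3)$, the selfadjoint operator
\[
h=\sum_{j,k}c(x)^{-1}D_ja^{jk}(x)D_kc(x)^{-1}+m^2(x)\ge0 ,
\]
where the coefficients are real, $[a^{jk}]$ is symmetric, and
\[
{\rm(B)}\qquad C^{-1}\le[a^{jk}(x)]\le C,\qquad C^{-1}\le c(x)\le C,\qquad a^{jk},\,c,\,m^2\in C^\infty_{\rm b}.
\]
The function $m$ may vanish. We set $\omega=h^{1/2}$ and $\Hf=\dd\Gamma(\omega)$. The operator $\omega$ has domain $H^1(\rr^3)$ and commutes with complex conjugation. We also set
\[
h_0(X,\xi)=c(X)^{-2}\sum_{j,k}a^{jk}(X)\xi_j\xi_k,\qquad h_X=h_0(X,D_x)+1 ,
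\]
so that $h_X$ has constant coefficients. For $p\in H^1(\rr^3)$ and $w\in\cS$ we have
\begin{gather}
\big\||x-X|^{-1}p\big\|\le C\|\omega p\|,\label{hardy}\\
1-\Delta\le C(h+1),\label{coercive}\\
|(p|(h-h_X)w)|\le C\|p\|_{H^1}\big(\|w\|+\big\||x-X|\nabla w\big\|\big).\label{freeze}
\end{gather}
Indeed, \eqref{hardy} is Hardy's inequality for $c^{-1}p$. The other two hold because $h\ge0$ and $h=\sum D_jc^{-2}a^{jk}D_k+v$, with $v$ bounded and $c^{-2}a^{jk}$ Lipschitz. By \eqref{hardy}, $\omega$ is injective.

\subsection{Electron Hamiltonian}
Let $K_0=\sum_{j,k}D_{X_j}A^{jk}(X)D_{X_k}$ and $K(X,\xi)=\sum_{j,k}A^{jk}(X)\xi_j\xi_k$, where $[A^{jk}]$ is real and symmetric and
\[
{\rm(E)}\qquad C^{-1}\le[A^{jk}(X)]\le C,\qquad A^{jk}\in C^\infty_{\rm b}.
\]
Our conditions (B) and (E) are implied by the hypotheses (B), (E), (N) of \cite{GHPS}.

Let $W$ be a real potential such that $K_0+W$ is bounded below and essentially selfadjoint on $\cD=H^2(\rr^3)\cap\Dom W$, and let $K$ be its closure. (If this holds on a smaller domain, such as $C_0^\infty$, it holds on $\cD$ with the same closure.) We assume
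\[
{\rm(W)}\qquad \|\nabla f\|^2\le C\,(f|(K+C)f),\qquad f\in\cD .
\]
This is true, for instance, whenever the negative part of $W$ is $K_0$-form bounded with relative bound less than $1$.

\subsection{Nelson Hamiltonian with cutoff}
Fix $\rho\in\cS$ with $\rho\ge0$ and $\int\rho\ne0$. For $\kappa\ge1$ let $\rho^\kappa_X(x)=\kappa^3\rho(\kappa(x-X))$ and $\chi_\kappa(\xi)=\hat\rho(\xi/\kappa)$. On $\cH=L^2(\rr^3,\dd X;\Gamma)$ we define
\[
H_0=K+\Hf,\qquad H^\kappa=H_0+\Phi\big((2\omega)^{-1/2}\rho^\kappa_X\big).
\]
By Lemmas \ref{one}(1) and \ref{fock}(1) below and the Kato--Rellich theorem, $H^\kappa$ is selfadjoint on $\Dom H_0$ and bounded below.

\section{Removal of the UV cutoff}

\subsection{The case of constant coefficients}
If $K_0=-\Delta_X$ and $\omega=(m^2-\Delta_x)^{1/2}$, Nelson \cite{Ne} conjugates $H^\kappa$ by a Weyl operator. Its argument is the high energy part of
\[
(D_x^2+\omega)^{-1}(2\omega)^{-1/2}\rho_X^\kappa .
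\]
This cancels the singular part of the interaction exactly. What remains is a divergent constant and a convergent form perturbation of $H_0$; see also \cite{Am,GW}. Other constructions use path integrals \cite{GHL,MM} or interior boundary conditions \cite{LS}.

Exact cancellation is more than one needs. An error $\Phi(f)$ is harmless as long as $\omega^{-1/2}f$ converges in $\ch$. We will therefore drop $\omega$ from the denominator and freeze the coefficients of $K_0$.

\subsection{Preparations}
For $f\in\cS$ and $X\in\rr^3$, let $F$ be the Fourier transform of $f(\cdot+X)$, and set
\[
|f|_X=\sup_\xi\ \jx^{7/8}\big(|F(\xi)|+\jx|\nabla F(\xi)|\big).
\]
Any exponent in $(3/4,1)$ could replace $7/8$. All the estimates on $\omega$ that we need are in the following lemma.

\begin{lemma}\label{one}
For $f,u\in\cS$ and $X\in\rr^3$,
\begin{enumerate}
\item[\rm(1)] $\|\omega^{-1}f\|+\|\omega^{-3/4}f\|\le C|f|_X$;
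\item[\rm(2)] $|(u|(\omega^{-1}-h_X^{-1/2})f)|\le C|u|_X|f|_X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since \eqref{hardy}--\eqref{freeze} are uniform in $X$, we may translate and take $X=0$. The functions $\jx^{-15/8}$ and $\jx^{-13/8}$ are in $L^2(\rr^3)$, so Plancherel's theorem gives
\begin{equation}\label{planch}
\||x|f\|+\|f\|_{H^{-3/4}}\le C|f|_X .
\end{equation}

(1) By \eqref{hardy}, $|(f|p)|\le C\||x|f\|\,\|\omega p\|$ for $p\in\Dom\omega$. Hence $\|\omega^{-1}f\|\le C\||x|f\|$. Next, $\tau^{-3/4}\le\tau^{-1}+2(\tau+1)^{-3/4}$ for $\tau>0$. By \eqref{coercive} and the operator monotonicity of $\tau\mapsto-\tau^{-3/4}$ (L\"owner--Heinz), we have $(h+1)^{-3/4}\le C(1-\Delta)^{-3/4}$. So
\[
\|\omega^{-3/4}f\|^2\le\|\omega^{-1}f\|^2+C\|f\|_{H^{-3/4}}^2 ,
\]
and (1) follows from \eqref{planch}.

(2) By the spectral theorem, the quantity to be estimated is $\frac2\pi\int_0^\infty I(t)\dd t$, where
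\[
I(t)=(u|(h+t^2)^{-1}f)-(u|(h_X+t^2)^{-1}f).
\]
For $t\le1$, part (1) and \eqref{planch} give
\[
|I(t)|\le\|\omega^{-1}u\|\|\omega^{-1}f\|+C\|u\|_{H^{-1}}\|f\|_{H^{-1}}\le C|u|_X|f|_X .
\]
For $t\ge1$ we write $I(t)=(p|(h_X-h)w)$, with $p=(h+t^2)^{-1}u$ and $w=(h_X+t^2)^{-1}f$. By \eqref{coercive},
\[
\|p\|_{H^1}\le C\|(h+1)^{1/2}p\|\le C\|\omega^{-1}u\|\le C|u|_X .
\]
Since $\hat w=(h_0(X,\xi)+1+t^2)^{-1}\hat f$, both $\hat w$ and $\nabla_\xi(\xi_j\hat w)$ are bounded in modulus by $C|f|_X|\xi|^{-7/8}(|\xi|^2+t^2)^{-1}$. By scaling, the $L^2$ norm of this function is $C|f|_Xt^{-11/8}$. Now \eqref{freeze} gives $|I(t)|\le Ct^{-11/8}|u|_X|f|_X$, which is integrable on $[1,\infty)$.
\end{proof}

We turn to the dressing function. An \emph{amplitude of order $n$} is a smooth function $\sigma(X,\xi)$ such that $\sigma(X,-\xi)=\overline{\sigma(X,\xi)}$ and $\p_X^\alpha\p_\xi^{\nu}\sigma=O(\jx^{n-|\nu|})$ for all $\alpha,\nu$, uniformly in $X$. It defines real Schwartz functions
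\[
[\sigma](x)=[\sigma]^\kappa_X(x)=(2\pi)^{-3}\int\e^{\ii(x-X)\cdot\xi}\sigma(X,\xi)\chi_\kappa(\xi)\,\dd\xi .
\]
From now on $\p_j=\p/\p X_j$, and the indices $\kappa,X$ are often suppressed. Clearly
\begin{equation}\label{der}
[1]=\rho_X^\kappa,\qquad \p_j[\sigma]=[(\p_j-\ii\xi_j)\sigma].
\end{equation}
Let $\mu\ge1$ be a parameter, to be fixed later, and put
\[
s=(K(X,\xi)+\mu^2)^{-1},\qquad s_j=(\p_j-\ii\xi_j)s,\qquad r=1+\sum_{j,k}(\p_j-\ii\xi_j)A^{jk}s_k .
\]
The amplitude $s$ has order $-2$ and $s_j$ has order $-1$. The amplitude $r$ has order $-1$ too, because its terms without $X$-derivatives add up to $1-K(X,\xi)s=\mu^2s$. We define the real vectors
\[
\beta=(2\omega)^{-1/2}[s],\qquad g_j=(2\omega)^{-1/2}[s_j],\qquad \ell=(2\omega)^{-1/2}[r],
\]
and the norm $\|f\|_\omega=\|\omega^{-1/2}f\|+\|\omega^{-1/4}f\|$.

A family $F^\kappa(X)$ in a normed space, whose norm may depend on $X$, will be called \emph{stable} if
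\[
\sup_{\kappa,X}\|F^\kappa(X)\|<\infty,\qquad \lim_{\kappa,\kappa'\to\infty}\sup_X\|F^\kappa(X)-F^{\kappa'}(X)\|=0 .
\]
Stability is preserved by linear or sesquilinear maps that do not depend on $\kappa$ and are bounded uniformly in $X$.

\begin{lemma}\label{two}
\begin{enumerate}
\item[\rm(1)] For fixed $\kappa$ we have $\beta\in C^2_{\rm b}(\rr^3;\Dom\omega)$, $g_j=\p_j\beta$, and
\[
(2\omega)^{-1/2}\rho_X^\kappa=-\sum_{j,k}\p_j(A^{jk}g_k)+\ell .
\]
\item[\rm(2)] For fixed $\mu$, the families $[s_j]$ are stable for $|\cdot|_X$, the families $\beta,g_j,\ell$ are stable for $\|\cdot\|_\omega$, and $\omega^{1/2}\beta$ and $\beta$ are stable in $\ch$.
\item[\rm(3)] $\|g_j\|_\omega\le C\mu^{-1/8}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $X\mapsto[s]$ is smooth with values in $\cS$, and its derivatives have the form $[\sigma]$. For fixed $\kappa$, both $|[\sigma]|_X$ and $\|[\sigma]\|_{H^1}$ are bounded in $X$. By Lemma \ref{one}(1), so are $\|\omega^{\pm1/2}[\sigma]\|$. The two identities follow from \eqref{der} and the definition of $r$.

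(2) Since $\hat\rho\in\cS$, we have $|\chi_\kappa|+\jx|\nabla\chi_\kappa|\le C$ and, for $\kappa'\ge\kappa$,
\begin{equation}\label{chi}
|\chi_\kappa-\chi_{\kappa'}|+\jx|\nabla(\chi_\kappa-\chi_{\kappa'})|\le C\min(1,\jx/\kappa)\le C\kappa^{-1/8}\jx^{1/8}.
\end{equation}
So if $\sigma$ has order $-1$, then $[\sigma]$ is stable for $|\cdot|_X$. By Lemma \ref{one}(1), $(2\omega)^{-1/2}[\sigma]$ is then stable for $\|\cdot\|_\omega$. This applies to $s$, $s_j$ and $r$. The family $\omega^{1/2}\beta=2^{-1/2}[s]$ is stable in $\ch$ by \eqref{chi} and Plancherel's theorem, because $\jx^{-2+1/8}\in L^2$. Finally, $\|f\|^2\le\|\omega^{1/2}f\|\|\omega^{-1/2}f\|$ gives the claim for $\beta$.

(3) We have $|s_j|+\jx|\nabla_\xi s_j|\le C\jx(|\xi|^2+\mu^2)^{-1}\le C\mu^{-1/8}\jx^{-7/8}$. Hence $|[s_j]|_X\le C\mu^{-1/8}$, and we apply Lemma \ref{one}(1).
\end{proof}

\subsection{Dressing transformation}
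Let $U=U^\kappa$ be the unitary operator on $\cH$ which acts at the point $X$ as
\[
\exp\big(a(\beta_X^\kappa)-a^*(\beta_X^\kappa)\big).
\]
We will compute on the linear span $\cC$ of the vectors
\[
X\mapsto f(X)\,\epsilon(z_X),\qquad f\in\cD,\quad z\in C^2_{\rm b}(\rr^3;\Dom\omega).
\]
These vectors lie in $H^2(\rr^3;\Gamma)\cap\Dom W\cap\Dom\Hf\subset\Dom H_0$. Those with constant $z$ span the tensor product of a core for $K$ and a core for $\Hf$. Hence $\cC$ is a core for $H_0$, and so for $H^\kappa$. The standard formula
\[
U^{\pm1}\epsilon(z)=\e^{-\|\beta\|^2/2\pm(\beta|z)}\epsilon(z\mp\beta)
\]
shows that $U\cC=\cC$. As $\beta$ is real, it also gives, on $\cC$ and for real $f$,
\begin{equation}\label{weyl}
\begin{gathered}
U^*\Phi(f)U=\Phi(f)-2(f|\beta),\qquad U^*\Hf U=\Hf-\Phi(\omega\beta)+(\beta|\omega\beta),\\
U^*\p_jU=\p_j+a(g_j)-a^*(g_j).
\end{gathered}
\end{equation}
For $\Psi,\Psi'\in\cH^3$ we write $(\Psi|\Psi')_A=\sum_{j,k}(\Psi_j|A^{jk}\Psi'_k)$, and $\|\cdot\|_A$ for the associated norm. We regard $g=(g_j)$ and $\gamma=(\gamma_j)$, where $\gamma_j=2(g_j|\beta)$, as triples.

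\begin{proposition}\label{dress}
For $\varphi\in\cC$,
\[
(U\varphi|H^\kappa U\varphi)=(\varphi|H_0\varphi)+R^\kappa(\varphi)+(\varphi|V^\kappa(X)\varphi),
\]
where
\begin{align*}
R^\kappa(\varphi)={}&4\re(\nabla\varphi|a(g)\varphi)_A+2\|a(g)\varphi\|_A^2-2\re\sum_{j,k}(\varphi|A^{jk}a(g_j)a(g_k)\varphi)\\
&-2\re(\nabla\varphi|\gamma\varphi)_A+2\re(\varphi|a(\ell-\omega\beta)\varphi),\\[1mm]
V^\kappa(X)={}&(\beta|\omega\beta)-2(\ell|\beta)-\sum_{j,k}A^{jk}(g_j|g_k).
\end{align*}
\end{proposition}

\begin{proof}
Let $\psi=U\varphi\in\cC$. By Lemma \ref{two}(1) and an integration by parts in $X$, the expectation of the interaction in $\psi$ is $2\re(\nabla\psi|\Phi(g)\psi)_A+(\psi|\Phi(\ell)\psi)$. Completing the square, we obtain
\[
(\psi|H^\kappa\psi)=\|(\nabla+\Phi(g))\psi\|_A^2-\|\Phi(g)\psi\|_A^2+(\psi|(W+\Hf+\Phi(\ell))\psi).
\]
By \eqref{weyl}, the last term equals
\[
\big(\varphi\big|\big(W+\Hf+\Phi(\ell-\omega\beta)+(\beta|\omega\beta)-2(\ell|\beta)\big)\varphi\big),
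\]
and the first two terms equal
\begin{multline*}
\|(\nabla+2a(g)-\gamma)\varphi\|_A^2-\|(\Phi(g)-\gamma)\varphi\|_A^2\\
=\|(\nabla+2a(g))\varphi\|_A^2-\|\Phi(g)\varphi\|_A^2-2\re(\nabla\varphi|\gamma\varphi)_A .
\end{multline*}
Here we used $\re(\gamma\varphi|\Phi(g)\varphi)_A=2\re(\gamma\varphi|a(g)\varphi)_A$. It remains to expand the first square and to insert
\[
\|\Phi(g)\varphi\|_A^2=2\|a(g)\varphi\|_A^2+\sum_{j,k}\Big(2\re(\varphi|A^{jk}a(g_j)a(g_k)\varphi)+(\varphi|A^{jk}(g_j|g_k)\varphi)\Big),
\]
which follows from the canonical commutation relations.
\end{proof}

\subsection{Passage to the limit}
The counterterm of \cite{GHPS} is the bounded function
\[
E^\kappa(X)=-\frac12(2\pi)^{-3}\int(h_0(X,\xi)+1)^{-1/2}\frac{K(X,\xi)}{(K(X,\xi)+1)^2}\,|\hat\rho(\xi/\kappa)|^2\,\dd\xi .
\]

\begin{lemma}\label{counter}
For fixed $\mu$, the family $V^\kappa(X)-E^\kappa(X)$ is stable.
\end{lemma}

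The proof is given after that of the main result.

\begin{theorem}\label{main}
Under {\rm(B)}, {\rm(E)} and {\rm(W)}, the operators $H^\kappa-E^\kappa(X)$ are bounded below uniformly in $\kappa\geq 1$. As $\kappa\to\infty$ they converge in norm resolvent sense, and hence in strong resolvent sense, to a selfadjoint operator $H^\infty$ which is bounded below.
\end{theorem}

\begin{proof}
Take $\mu$, $\lambda$, $\Lambda=(H_0+\lambda)^{1/2}$ and $S^\kappa$ from Proposition \ref{forms} below. Then $H^\kappa-E^\kappa(X)\ge-\lambda$ and
\begin{equation}\label{res}
(H^\kappa-E^\kappa(X)+\lambda)^{-1}=(U^\kappa\Lambda^{-1})(1+S^\kappa)^{-1}(U^\kappa\Lambda^{-1})^* .
\end{equation}
By Lemma \ref{two}(2), $\beta^\kappa_X$ has a real limit $\beta_X^\infty$, which defines a unitary operator $U^\infty$. Put $d=\beta^\kappa-\beta^\infty$. Then $U^{\infty*}U^\kappa=\exp(a(d)-a^*(d))$. The inequality $|\e^{\ii t}-1|\le|t|$ and Lemma \ref{fock}(1) give
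\[
\|(U^\kappa-U^\infty)\Lambda^{-1}\|\le\|(a(d)-a^*(d))\Lambda^{-1}\|\le C\sup_X\big(\|\omega^{-1/2}d\|+\|d\|\big)\to0 .
\]
So \eqref{res} converges in norm to $(H^\infty+\lambda)^{-1}$, where $H^\infty=U^\infty\hat H^\infty U^{\infty*}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{counter}]
The terms $(\beta|\omega\beta)$ and $(\ell|\beta)=(\omega^{-1/2}\ell|\omega^{1/2}\beta)$ are stable by Lemma \ref{two}(2). The remaining term of $V^\kappa$ is $-\frac12\sum A^{jk}([s_j]\,|\,\omega^{-1}[s_k])$. By Lemmas \ref{one}(2) and \ref{two}(2), replacing $\omega^{-1}$ by $h_X^{-1/2}$ changes it by a stable family. After this replacement it equals
\[
-\frac12(2\pi)^{-3}\int(h_0(X,\xi)+1)^{-1/2}\sum_{j,k}A^{jk}\,\overline{s_j}s_k\,|\chi_\kappa|^2\,\dd\xi .
\]
Now, uniformly in $X$,
\[
\sum_{j,k}A^{jk}\overline{s_j}s_k=K(X,\xi)s^2+\sum_{j,k}A^{jk}\p_js\,\p_ks=\frac{K(X,\xi)}{(K(X,\xi)+1)^2}+O(\jx^{-4}).
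\]
The main term produces exactly $E^\kappa(X)$. The error produces $\int O(\jx^{-5})|\chi_\kappa|^2\dd\xi$, which is stable by \eqref{chi}.
\end{proof}

\begin{proposition}\label{forms}
Let $\hat H^\kappa=U^{\kappa*}(H^\kappa-E^\kappa(X))U^\kappa$. One can choose $\mu$ and $\lambda$ so that $\Lambda=(H_0+\lambda)^{1/2}\ge1$ and the following holds. There are selfadjoint operators $S^\kappa$, $1\le\kappa\le\infty$, with $\|S^\kappa\|\le\frac12$ and $\|S^\kappa-S^\infty\|\to0$, and a selfadjoint operator $\hat H^\infty\geq-\lambda$, such that
\[
(\hat H^\kappa+\lambda)^{-1}=\Lambda^{-1}(1+S^\kappa)^{-1}\Lambda^{-1},\qquad1\le\kappa\le\infty .
\]
\end{proposition}

\begin{proof}
By (W), for all large $\lambda$ and with $C$ independent of $\lambda$,
\[
\|\nabla\varphi\|+\|(\Hf+1)^{1/2}\varphi\|\le C\|\Lambda\varphi\|,\qquad\varphi\in\cC .
\]
Put $B^\kappa(\varphi)=R^\kappa(\varphi)+(\varphi|(V^\kappa-E^\kappa)\varphi)$ and $\delta=\sup_{j,X}\|g_j\|_\omega$. We apply Lemma \ref{fock} at each point $X$, and then the Cauchy--Schwarz inequality in $X$. The first three terms of $R^\kappa(\varphi)$ are bounded by $C(\delta+\delta^2)\|\Lambda\varphi\|^2$. The rest of $B^\kappa(\varphi)$ is bounded by
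\[
C\sup_X\big(|\gamma|+\|\omega^{-1/2}\ell-\omega^{1/2}\beta\|+|V^\kappa-E^\kappa|\big)\,\|\varphi\|\,\|\Lambda\varphi\| .
\]
The three families appearing here are stable by Lemmas \ref{two}(2) and \ref{counter}; note that $\gamma_j=2(\omega^{-1/2}g_j|\omega^{1/2}\beta)$. With Lemma \ref{two}(3) we get
\[
|B^\kappa(\varphi)|\le C\mu^{-1/8}\|\Lambda\varphi\|^2+C_\mu\|\varphi\|\,\|\Lambda\varphi\| ,
\]
with constants independent of $\kappa$ and $\lambda$. We fix first $\mu$ and then $\lambda$ so large that the right side is at most $\frac12\|\Lambda\varphi\|^2$. As $\Lambda\cC$ is dense, $B^\kappa(\varphi)=(\Lambda\varphi|S^\kappa\Lambda\varphi)$ for a selfadjoint $S^\kappa$ with $\|S^\kappa\|\le\frac12$. Every term of $B^\kappa$ is linear or bilinear, over $\rr$, in stable families. So the same estimates, applied to $B^\kappa-B^{\kappa'}$, show that $S^\kappa$ has a norm limit $S^\infty$.

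For $\kappa\le\infty$, the form $(\Lambda\varphi|(1+S^\kappa)\Lambda\varphi)$ is positive and closed on $\Dom\Lambda$, and has $\cC$ as a core. The associated operator has inverse $\Lambda^{-1}(1+S^\kappa)^{-1}\Lambda^{-1}$. For $\kappa=\infty$ we define $\hat H^\infty+\lambda$ to be this operator. For $\kappa<\infty$ the form agrees on $\cC$ with that of $\hat H^\kappa+\lambda$, by Proposition \ref{dress}. Since $\cC=U^{\kappa*}\cC$ is also a core for $\hat H^\kappa$, the two operators coincide.
\end{proof}

\appendix
\section{Estimates in Fock space}
Part (1) of the next lemma is standard. Part (2) is a variant of an estimate of Nelson \cite[Lemma 5]{Ne} in which the number operator does not appear.

\begin{lemma}\label{fock}
Let $f,g\in\Dom\omega^{-1/2}$, and let $\varphi$ be a linear combination of vectors $\epsilon(z)$ with $z\in\Dom\omega$. Then
\begin{enumerate}
\item[\rm(1)] $\|a(f)\varphi\|\le\|\omega^{-1/2}f\|\|\Hf^{1/2}\varphi\|$ and $\|a^*(f)\varphi\|\le\|a(f)\varphi\|+\|f\|\|\varphi\|$;
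\item[\rm(2)] $|(\varphi|a(f)a(g)\varphi)|\le2\|f\|_\omega\|g\|_\omega\|(\Hf+1)^{1/2}\varphi\|^2$.
\end{enumerate}
By density, {\rm(1)} extends to $\varphi\in\Dom\Hf^{1/2}$.
\end{lemma}

\begin{proof}
By the spectral theorem we may assume that $\ch=L^2(M,\dd k)$ and that $\omega$ is multiplication by $\omega(k)>0$. With $a_k\epsilon(z)=z(k)\epsilon(z)$, we have $a(f)\varphi=\int\overline{f(k)}a_k\varphi\,\dd k$ and $\|\Hf^{1/2}\varphi\|^2=\int\omega(k)\|a_k\varphi\|^2\dd k$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
\int|g(k)|\,\omega(k)^\alpha\|a_k\varphi\|\,\dd k\le\|\omega^{\alpha-1/2}g\|\,\|\Hf^{1/2}\varphi\| .
\end{equation}
The case $\alpha=0$ and the identity $\|a^*(f)\varphi\|^2=\|a(f)\varphi\|^2+\|f\|^2\|\varphi\|^2$ give (1).

For (2), write $(\varphi|a(f)a(g)\varphi)=\iint\overline{f(l)g(k)}\,(\varphi|a_la_k\varphi)\,\dd l\,\dd k$. The region $\omega(l)\le\omega(k)$ contributes $\int\overline{g(k)}\,(a^*(f_k)\varphi|a_k\varphi)\,\dd k$, where $f_k=1_{\{\omega\le\omega(k)\}}f$. Since $\|f_k\|\le\omega(k)^{1/4}\|\omega^{-1/4}f\|$, part (1) gives
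\[
\|a^*(f_k)\varphi\|\le(1+\omega(k)^{1/4})\,\|f\|_\omega\|(\Hf+1)^{1/2}\varphi\| .
\]
By \eqref{cs} with $\alpha=0$ and $\alpha=\frac14$, this region contributes at most half of the claimed bound. For the other region, exchange $f$ and $g$.
\end{proof}

\section{Hypothesis (W) cannot be omitted}\label{appB}
An electron confined to a ball of radius $1/n$ acquires a self-energy of order $-n$. Without (W), such a confinement need not cost any energy.

\begin{proposition}
Let $A^{jk}=a^{jk}=\delta^{jk}$ and $c=m=1$. There is a real $W\in C^\infty(\rr^3)$ such that $-\Delta+W$ is nonnegative and essentially selfadjoint on $C_0^\infty(\rr^3)$, while $H^\kappa-E^\kappa$ has no bounded below selfadjoint limit in strong resolvent sense.
\end{proposition}

\begin{proof}
Take $0\le\zeta\in C_0^\infty(\{|X|<\frac12\})$ with $\zeta\ne0$. Put $F_n(X)=1+n\zeta(nX)$ and $W_n=\Delta F_n/F_n\in C_0^\infty$. Given points with $|X_{n+1}|\ge|X_n|+3$, let
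\[
W^N=\sum_{n\le N}W_n(\cdot-X_n),\qquad N\le\infty .
\]
Then $W^N=\Delta F/F$ for $F=\prod_{n\le N}F_n(\cdot-X_n)\ge1$. Hence
\begin{equation}\label{gs}
(Fu|(-\Delta+W^N)Fu)=\|F\nabla u\|^2\ge0,\qquad u\in C_0^\infty .
\end{equation}
A Schr\"odinger operator with a continuous real potential which is bounded below on $C_0^\infty$ is essentially selfadjoint there \cite{Wi}. This applies to $W=W^\infty$. Let $H_N^\kappa$ denote $H^\kappa-E^\kappa$ for the potential $W^N$. For finite $N$, Theorem \ref{main} provides a limit $H_N^\infty$, and $\Sigma_N:=\inf\sigma(H_N^\infty)=\lim_\kappa\inf\sigma(H_N^\kappa)$.

\emph{Step 1: $\Sigma_N\to-\infty$ for every choice of the points.} Translate so that $X_N=0$. Let $\theta\in C_0^\infty(\{|X|<1\})$ be real and equal to $1$ for $|X|\le\frac12$. The function $F_N\theta(N\cdot)$ has squared norm at least $\|\zeta\|^2/N$, and its energy is $\|\nabla\theta\|^2/N$ by \eqref{gs}. Its normalization $f$ therefore satisfies $(f|Kf)\le C$, and is supported in $\{|X|\le1/N\}$. Put
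\[
v_X=(2\omega)^{-1/2}\rho_X^\kappa,\qquad z_X=1_{\{|D|\le N\}}\omega^{-1}v_0+1_{\{|D|>N\}}(D^2+\omega)^{-1}v_X ,
\]
and $\psi(X)=f(X)\exp(a(z_X)-a^*(z_X))\Omega$. By \eqref{weyl} with $z$ in place of $\beta$,
\[
(\psi|H_N^\kappa\psi)=(f|Kf)+\int f(X)^2\big(\|\nabla_Xz\|^2+(z|\omega z)-2(v_X|z)-E^\kappa\big)\dd X .
\]
With $w_\kappa=\frac12(2\pi)^{-3}\jx^{-1}|\chi_\kappa|^2$, the bracket equals
\[
\int_{|\xi|\le N}w_\kappa\Big(\frac{1-2\cos(X\cdot\xi)}{\jx}+\frac{|\xi|^2}{\jx^4}\Big)\dd\xi+\int_{|\xi|>N}w_\kappa\Big(\frac{|\xi|^2}{\jx^4}-\frac1{|\xi|^2+\jx}\Big)\dd\xi .
\]
The second integrand is at most $C\jx^{-4}$. In the first, $1-2\cos(X\cdot\xi)\le1-2\cos1<0$ on the support of $f$. Letting $\kappa\to\infty$ and using $\hat\rho(0)\neq0$, we find $\Sigma_N\le C+C\log N-C^{-1}N$.

\emph{Step 2: choice of the points.} Let $G_N^\kappa=(H_N^\kappa-\ii)^{-1}$, and restrict $\kappa$ to integers. Suppose that $X_1,\dots,X_N$ have been chosen. Put $\varepsilon_N=(1+\Sigma_N^2)^{-1}$, and pick a unit vector $\psi_N$ with
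\[
\|(G_N^\infty-(\Sigma_N-\ii)^{-1})\psi_N\|\le\varepsilon_N .
\]
The set $\{G_N^\kappa\psi_j:\kappa\in\mathbb N,\ j\le N\}$ is relatively compact, by Theorem \ref{main}. Moreover $W_{N+1}(\cdot-Y)\to0$ strongly as $Y\to\infty$. By the resolvent identity we can thus choose $X_{N+1}$ so far away that
\[
\|(G_{N+1}^\kappa-G_N^\kappa)\psi_j\|\le2^{-N}\varepsilon_j\qquad\text{for all }\kappa\in\mathbb N,\ j\le N .
\]
For fixed $\kappa$, $H_N^\kappa\to H_\infty^\kappa$ on the common core $C_0^\infty\otimes\Dom\Hf$. Hence $G_N^\kappa\to G_\infty^\kappa$ strongly \cite[Theorem VIII.25]{RS}. Summing over $N\geq j$ gives $\|(G_\infty^\kappa-G_j^\kappa)\psi_j\|\le\varepsilon_j$.

Suppose now that $G_\infty^\kappa\to(H-\ii)^{-1}$ strongly, with $H\ge-M$. Then
\[
\|((H-\ii)^{-1}-(\Sigma_j-\ii)^{-1})\psi_j\|\le2\varepsilon_j .
\]
If $\Sigma_j\le-M-1$, the spectral theorem bounds the left side from below by
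\[
\inf_{t\ge-M}\frac{t-\Sigma_j}{(1+t^2)^{1/2}}\,\varepsilon_j^{1/2}\ge C_M^{-1}\varepsilon_j^{1/2}.
\]
Since $\Sigma_j\to-\infty$ and $\varepsilon_j\to0$ by Step 1, this is a contradiction.
\end{proof}

\end{document}
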